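# A short proof of size control for Chetverikov's test of regression monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chetverikov proved that his wild bootstrap tests of regression monotonicity have correct asymptotic size and are not conservative, uniformly over a large class of models. We give a short, self-contained proof of the full theorem. One elementary invariance lemma handles both the statistic and the bootstrap, and one argument handles all three selection procedures. The only Gaussian inequalities we quote are the Poincaré inequality and the textbook bound on an expected maximum. The proof also shows that a wider class of selection rules is valid.

## 1. The theorem

Let $(X_i,Y_i)$, $i\le n$, be i.i.d. with
$$Y_i=f(X_i)+\varepsilon_i,\qquad E[\varepsilon_i\mid X_i]=0,\qquad \sigma_i^2=E[\varepsilon_i^2\mid X_i].$$
Let $S$ be a set of $p$ indices, and let $Q(\cdot,\cdot,s)$, $s\in S$, be symmetric nonnegative functions. Both may depend on $n$ and on $X=(X_1,\dots,X_n)$. Given estimators $\hat\sigma_i$, put
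$$w_{is}=\sum_j \operatorname{sign}(X_j-X_i)Q(X_i,X_j,s),\qquad V_s=\sum_i w_{is}^2\sigma_i^2,\qquad \hat V_s=\sum_i w_{is}^2\hat\sigma_i^2 .$$
Let $g\sim N(0,I_n)$ be independent of the data, and define
$$T_s=\hat V_s^{-1/2}\sum_i w_{is}Y_i,\qquad T=\max_{s\in S}T_s,\qquad T_s^*=\hat V_s^{-1/2}\sum_i w_{is}\hat\sigma_i g_i .$$
As in [1], $V_s,\hat V_s>0$ is understood. (Under A4 below, the event that some $\hat V_s$ vanishes has probability $o(1)$. Resetting $\hat\sigma_i=\sigma_i$ on that event affects no limit.)

For nonempty $R\subset S$, let $c_a(R)$ be the $a$-quantile of $\max_{s\in R}T_s^*$ given the data. Let $z_a$ be the standard normal $a$-quantile. Each $T_s^*$ is conditionally $N(0,1)$, so
$$c_a(R)\ \text{is nondecreasing in $a$ and in $R$},\qquad c_a(R)\ge z_a. \tag{1}$$

Fix $\alpha\in(0,1)$. The test rejects when $T>c_{1-\alpha}(\hat S)$, where $\hat S$ is chosen as follows. Take positive numbers $\gamma_n\to0$, and set
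$$S^0=S,\qquad S^{l}=\{s\in S:\ T_s>-c_{1-\gamma_n}(S)-c_{1-\gamma_n}(S^{l-1})\},$$
replacing an empty set by a singleton. The *plug-in* test uses $\hat S=S^0$. The *one-step* test uses $\hat S=S^1$. The *step-down* test uses the set at which the iteration stops.

Write $L=\log(pn)$ and $A_n=\max_{i,s}|w_{is}|/V_s^{1/2}$. The assumptions of [1] are as follows, for fixed positive constants $c_1,C_1,\kappa_1,\kappa_2,\kappa_3$.

- **A1.** $E[\varepsilon_i^4\mid X_i]\le C_1$ and $\sigma_i\ge c_1$.
- **A2.** $\hat\sigma_i=Y_i-\hat f(X_i)$, where $\max_i|\hat f(X_i)-f(X_i)|=o_p(n^{-\kappa_1})$.
- **A3.** $\max_i|\hat\sigma_i-\sigma_i|=o_p(n^{-\kappa_2})$.
- **A4.** $\max_s|(\hat V_s/V_s)^{\pm1/2}-1|=o_p(n^{-\kappa_3})$.
- **A5.** (i) $nA_n^4L^7=o_p(1)$. (ii) $\log p=o_p(n^{(1/4)\wedge\kappa_1\wedge\kappa_3})$ under A2, and $\log p=o_p(n^{\kappa_2\wedge\kappa_3})$ under A3.

Let $\mathcal M$ be a class of models over which A1, A4, A5 and either A2 or A3 hold uniformly. Let $\mathcal M_0$ consist of its models with nondecreasing $f$, and $\mathcal M_{00}$ of those with constant $f$.

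**Theorem 1** (Chetverikov [1, Theorem 4.1]). *For the plug-in, one-step and step-down tests,*
$$\inf_{\mathcal M_0}P\big(T\le c_{1-\alpha}(\hat S)\big)\ge1-\alpha+o(1),\qquad \sup_{\mathcal M_{00}}\big|P\big(T\le c_{1-\alpha}(\hat S)\big)-(1-\alpha)\big|\to0 .$$

We prove a more general statement.

**Theorem 2.** *Let $\lambda_n\to\infty$ be any numerical sequence. The conclusions of Theorem 1 hold for every nonempty random set $\hat S\subset S$ such that*
$$\hat S\supset\{s:\ T_s>-c_{1/2}(S)-\lambda_n\}. \tag{2}$$
*Moreover, A5(i) may be replaced by $A_n^2L^7+nA_n^4L^5=o_p(1)$.*

Theorem 2 implies Theorem 1. Once $\gamma_n\le1/2$, (1) shows that every $S^l$ satisfies (2) with $\lambda_n=z_{1-\gamma_n}$. Also $1=\sum_iw_{is}^2\sigma_i^2/V_s\le C_1^{1/2}nA_n^2$, so A5(i) implies the new growth condition.

## 2. Previous work and what is new

The proof in [1] uses nine auxiliary lemmas. They rest on four results of Chernozhukov, Chetverikov and Kato [2, 3]: a high-dimensional central limit theorem, an anti-concentration inequality, a Gaussian comparison inequality, and a maximal inequality for sums of random vectors. The same method was developed for many moment inequalities in [4]. Gaussian approximation followed by Gaussian comparison remains the standard route [5].

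The central limit theorem has since been sharpened considerably [6–10]. Under fourth moments, the most direct proofs I know are in [7] and [10]. The first uses auxiliary multipliers and a Stein kernel, and the second uses Slepian interpolation and Bennett's inequality. Anti-concentration also follows from Nazarov's inequality, proved through Gaussian surface integrals [11]. These results can replace individual inputs of [1], but the studentization and selection arguments still have to be supplied. I know of no published proof of Theorem 1 that avoids such inputs.

The proof below simplifies each part.

| Task | In [1] | Here |
|---|---|---|
| Anti-concentration | Density bound imported from [3] | One change of variables |
| Gaussian approximation | Slepian–Stein method with truncation, imported from [2] | One Taylor expansion, without truncation |
| Bootstrap | Gaussian comparison and a maximal inequality for $p^2$ covariances | The same approximation lemma, applied to two replicates |
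| Selection | Tracking the step-down iterations and quantiles at drifting levels | One deterministic set and bounds of order $O_p(1)$ |

The contribution is this proof, together with the validity of all rules satisfying (2), which I have not found in the literature. For example, (2) allows the one-step threshold $-2c_{1-\gamma_n}(S)$ to be replaced by $-c_{1/2}(S)-\lambda_n$, with $\lambda_n$ diverging arbitrarily slowly. I claim no new approximation rate. The weaker growth condition is a by-product, and sharper Gaussian approximations appear in [8, 10]. The power theorems and the extensions in [1] are not treated here.

Several ideas are borrowed.

- Lemma 1 is a finite-shift form of Nazarov's use of disjoint regions normal to the faces of a polyhedron [11].
- Smoothing a maximum in Lindeberg's method goes back to Chatterjee [12]. Stability of the softmax weights is used in [2].
- Randomized replacement is due to Deng and Zhang [6]. A Bernoulli interpolation also appears in [13].
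- The two-replicate argument is Hoeffding's [14]. See [15] for its use with the bootstrap.
- Comparing $\hat S$ with a deterministic set is standard in moment selection and is done in [1]. Our choice of that set is different.

## 3. Reduction to a fixed design

To prove a uniform statement, it suffices to treat an arbitrary sequence of models in $\mathcal M_0$, one for each $n\ge3$. Define
$$\xi_i=\frac{\varepsilon_i}{\sigma_i},\qquad v_{is}=\frac{w_{is}\sigma_i}{V_s^{1/2}},\qquad \tau_s=-\frac{\sum_iw_{is}f(X_i)}{V_s^{1/2}},\qquad r_s=\Big(\frac{\hat V_s}{V_s}\Big)^{1/2}.$$
Each $v_s=(v_{is})_{i\le n}$ is a unit vector, and
$$r_sT_s=\langle v_s,\xi\rangle-\tau_s,\qquad r_sT_s^*=\sum_iv_{is}\frac{\hat\sigma_i}{\sigma_i}g_i. \tag{3}$$
By the symmetry of $Q$,
$$\sum_iw_{is}f(X_i)=\tfrac12\sum_{i,j}\big(f(X_i)-f(X_j)\big)\operatorname{sign}(X_j-X_i)Q(X_i,X_j,s).$$
Hence $\tau_s\ge0$, with equality if $f$ is constant.

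Put $e_i=\xi_i$ under A2 and $e_i=1$ under A3. Let
$$B=\max_{i,s}|v_{is}|\le C_1^{1/4}A_n,\qquad \Delta=\max_s|r_s-1|+\max_i|\hat\sigma_i/\sigma_i-e_i|.$$
The assumptions give
$$B^2L^7+nB^4L^5\to0,\qquad L\Delta\to0\qquad\text{in probability}. \tag{4}$$

Thus $\rho_n=B^2L^7+nB^4L^5+E[1\wedge L\Delta\mid X]$ tends to zero in probability. Choose numbers $a_n\to0$ with $P(\rho_n\le a_n)\to1$. It suffices to prove the conclusions conditionally on $X$, along every sequence of designs with $\rho_n\le a_n$, excluding the null set where the conditional moment assumptions fail. The conclusions then hold uniformly over these designs, and we can integrate over $X$.

From now on, therefore, $S,v_s,\tau_s,B,L$ are deterministic and (4) holds. The $\xi_i$ are independent, with mean zero, variance one and uniformly bounded fourth moments. We write "whp" for "with probability tending to one", and $C$ for constants that do not depend on $n$. By (4), studentization has little effect:
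$$y=O_p(\sqrt L)\quad\Longrightarrow\quad \max_s|y/r_s-y|=o_p(L^{-1/2}). \tag{5}$$

For a nonempty deterministic $R\subset S$, which may vary with $n$, put
$$M_R(x)=\max_{s\in R}\langle v_s,x\rangle,\qquad F_R(t)=P(M_R(g)\le t),\qquad m_R=EM_R(g).$$
We use two textbook facts [16, §§2.5 and 3.7].

**(G1)** If $N_1,\dots,N_p$ are centered Gaussian with standard deviations at most $\sigma$, then $E\max_s|N_s|\le\sigma\sqrt{2\log(2p)}$. In particular, $0\le m_R\le E|M_R(g)|\le\sqrt{2L}$.

**(G2)** If $h$ is 1-Lipschitz on $\mathbb R^n$, then $\operatorname{Var}h(g)\le1$. In particular, $\operatorname{Var}M_R(g)\le1$.

## 4. Three lemmas

**Lemma 1** (anti-concentration). *For all $t\in\mathbb R$ and $\delta>0$,*
$$F_R(t+\delta)-F_R(t)\le\delta\sqrt{2L}+\delta^2/2 .$$

*Proof.* Delete repeated vectors $v_s$. Let $K_s$ be the set of $x$ such that $M_R(x)>t$ and $s$ is the unique maximizing index. Up to a null set, these sets partition $\{M_R>t\}$.

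Adding $\delta v_s$ to $x$ raises $\langle v_s,x\rangle$ by $\delta$, and raises every other $\langle v_j,x\rangle$ by at most $\delta$. So $s$ is still the unique maximizer on $K_s+\delta v_s$. The translated sets are therefore disjoint and lie in $\{M_R>t+\delta\}$. At $x\in K_s$, the translation multiplies the Gaussian density by $e^{-\delta M_R(x)-\delta^2/2}$. Using $e^{-u}\ge1-u$, we get
$$1-F_R(t+\delta)\ge E\big[1\{M_R(g)>t\}\,e^{-\delta M_R(g)-\delta^2/2}\big]\ge1-F_R(t)-\delta E|M_R(g)|-\delta^2/2 .$$
Apply (G1). ∎

**Lemma 2** (invariance). *Let $d\in\{1,2\}$. Let $\eta$ be an $n\times d$ random matrix with columns $\eta^1,\dots,\eta^d$. Suppose its rows are independent, with mean zero, identity covariance and uniformly bounded fourth moments. If*
$$U=\max_{l\le d}M_R(\eta^l)+o_p(L^{-1/2}),$$
*then $\sup_t|P(U\le t)-F_R(t)^d|\to0$.*

*Proof.* Index coordinates by $j=(s,l)\in R\times\{1,\dots,d\}$. There are at most $2p\le e^L$ of them. Let $H_i$ be the vector with coordinates $v_{is}\eta_{il}$. Define $H_i'$ in the same way from an independent matrix of i.i.d. standard normal variables.

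The largest coordinate of $\sum_iH_i$ is $\max_lM_R(\eta^l)$. The largest coordinate of $\sum_iH_i'$ has distribution function $F_R^d$. The vectors $H_i$ and $H_i'$ have the same mean and covariance. Since $\sum_i|v_{is}|^3\le B$, both families satisfy
$$\max_j\sum_iE|H_{ij}|^3\le CB,\qquad E\|H_i\|_\infty^4\le CB^4. \tag{6}$$

*Smoothing.* Fix $\omega\in(0,1)$, and put $\delta=\omega/\sqrt L$ and $\beta=L/\delta$. The constants $C$ below do not depend on $\omega$. Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Define
$$\Lambda(x)=\log\sum_je^{\beta x_j},\qquad \pi_j(x)=e^{\beta x_j-\Lambda(x)},\qquad \varphi(x)=\psi\Big(\frac{\Lambda(x)-\beta t}{L}\Big).$$
Since $0\le\Lambda(x)-\beta\max_jx_j\le L$,
$$1\{\max_jx_j\le t\}\le\varphi(x)\le1\{\max_jx_j\le t+2\delta\}. \tag{7}$$

The function $u\mapsto\Lambda(x+uh)-\Lambda(x)$ is the cumulant generating function of a variable that equals $\beta h_j$ with probability $\pi_j(x)$. For $1\le k\le4$, the chain rule writes the directional derivative $\partial_h^k\varphi(x)$ as a sum of products of these cumulants. Each product has total order $k$ and a coefficient bounded by $C/L$. By Hölder's inequality, each product is bounded by a constant times the $k$th absolute moment. Thus
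$$|\partial_h^k\varphi(x)|\le\frac{C\beta^k}{L}\sum_j\pi_j(x)|h_j|^k .$$
Taylor's formula with a fourth-order remainder gives
$$\Big|\varphi(x+h)-\varphi(x)-\partial_h\varphi(x)-\tfrac12\partial_h^2\varphi(x)\Big|\le\frac CL\Big(\beta^3\sum_j\pi_j(x)|h_j|^3+\beta^4\|h\|_\infty^4\Big). \tag{8}$$

*Interpolation.* Using independent coins, let $Z_i=H_i$ with probability $\theta$ and $Z_i=H_i'$ otherwise. Put $W=\sum_iZ_i$ and $W_i=W-Z_i$. Then $E\varphi(W)$ is a polynomial in $\theta$, and the product rule gives
$$\frac d{d\theta}E\varphi(W)=\sum_iE\big[\varphi(W_i+H_i)-\varphi(W_i+H_i')\big].$$
Apply (8) at $x=W_i$, which is independent of $(H_i,H_i',Z_i)$. The terms of order at most two cancel, so
$$\Big|\frac d{d\theta}E\varphi(W)\Big|\le\frac CL\Big(\beta^3\sum_j\sum_iE\pi_j(W_i)\,E\big[|H_{ij}|^3+|H_{ij}'|^3\big]+n\beta^4B^4\Big).$$

By definition, $\pi_j(x+h)\ge e^{-2\beta\|h\|_\infty}\pi_j(x)$. Independence and Jensen's inequality then give $E\pi_j(W)\ge e^{-C\beta B}E\pi_j(W_i)$. Since $\beta B=BL^{3/2}/\omega\to0$, we have $E\pi_j(W_i)\le2E\pi_j(W)$ for large $n$.

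This last bound does not depend on $i$. Sum first over $i$ using (6), and then over $j$ using $\sum_j\pi_j=1$. By (4),
$$\Big|\frac d{d\theta}E\varphi(W)\Big|\le\frac CL\big(\beta^3B+n\beta^4B^4\big)=C\Big(\frac{BL^{7/2}}{\omega^3}+\frac{nB^4L^5}{\omega^4}\Big)\to0,$$
uniformly in $\theta$ and $t$.

*Conclusion.* Integrate over $\theta\in[0,1]$ and use (7). The error term in $U$ is whp at most $\delta$ in absolute value. Hence, uniformly in $t$,
$$F_R(t-3\delta)^d-o(1)\le P(U\le t)\le F_R(t+3\delta)^d+o(1).$$
By Lemma 1, $|F_R(t\pm3\delta)^d-F_R(t)^d|\le C\omega$. Let $n\to\infty$ and then $\omega\to0$. ∎

**Lemma 3** (bootstrap). *Fix $a\in(0,1)$, and let $R\subset S$ be nonempty and deterministic.*

*(i) Each of $M_R(\xi)$, $M_R(-\xi)$ and $c_a(R)$ equals $m_R+O_p(1)$.*

*(ii) $P\big(\max_{s\in R}\langle v_s,\xi\rangle/r_s\le c_a(R)\big)\to a$.*

*Proof.* By (3),
$$T_s^*-\sum_iv_{is}e_ig_i=(1-r_s)T_s^*+\sum_iv_{is}(\hat\sigma_i/\sigma_i-e_i)g_i .$$
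Given the data, this is centered Gaussian with standard deviation at most $\Delta$. By (G1), applied conditionally, and (4),
$$U:=\max_{s\in R}T_s^*=M_R\big((e_ig_i)_{i\le n}\big)+o_p(L^{-1/2}).$$

Let $U'$ be a second replicate, computed from the same data and an independent copy $g'$ of $g$. Let $\hat F(t)=P(U\le t\mid\text{data})$. Then
$$E\hat F(t)=P(U\le t),\qquad E\hat F(t)^2=P\big(\max(U,U')\le t\big).$$
The rows $(e_ig_i,e_ig_i')$ are independent, with mean zero, identity covariance and bounded fourth moments. Lemma 2, with $d=1$ and $d=2$, shows that these two expectations are $F_R(t)+o(1)$ and $F_R(t)^2+o(1)$, uniformly in $t$. Therefore
$$\sup_tE\big(\hat F(t)-F_R(t)\big)^2\to0 .$$

Let $q_b$ be the $b$-quantile of $F_R$. By Lemma 1, $F_R$ is continuous, so $F_R(q_b)=b$. Hence $\hat F(q_b)\to b$ in probability for each fixed $b\in(0,1)$. For fixed $0<a'<a<a''<1$, it follows that
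$$q_{a'}\le c_a(R)\le q_{a''}\qquad\text{whp}. \tag{9}$$

(i) By (G2) and Chebyshev's inequality, $M_R(g)=m_R+O_p(1)$ and $q_b=m_R+O(1)$. Lemma 2 transfers the first statement to $M_R(\pm\xi)$, and (9) transfers the second to $c_a(R)$.

(ii) By (i), $\max_{s\in R}|\langle v_s,\xi\rangle|=O_p(\sqrt L)$. By (5), Lemma 2 therefore applies to $\max_{s\in R}\langle v_s,\xi\rangle/r_s$. By (9), the probability in (ii) lies between $a'-o(1)$ and $a''+o(1)$. Let $a',a''\to a$. ∎

## 5. Proof of Theorem 2

Put $\lambda=\min(\lambda_n,\sqrt L)$. Then $\lambda\to\infty$, and (2) holds with $\lambda$ in place of $\lambda_n$.

Number the elements of $S$ so that $\tau_1\le\dots\le\tau_p$. Write $m_s=m_{\{1,\dots,s\}}$ and $m_0=0$. Then
$$0=m_0=m_1\le\dots\le m_p\le\sqrt{2L},\qquad m_{s+1}\le m_s+E|\langle v_{s+1}-v_1,g\rangle|\le m_s+2 .$$
Since $\tau_s+m_s$ is nondecreasing in $s$, the deterministic set
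$$R=\{s\in S:\ \tau_s+m_s\le m_p+\lambda/2\}$$
equals $\{1,\dots,k\}$ for some $k\ge0$. We may treat the subsequences with $k=0$ and with $k\ge1$ separately.

**Step 1: $R\subset\hat S$ whp.** Suppose $k\ge1$. By (3), the inclusion $k\in R$, and Lemma 3(i),
$$\begin{aligned}
\min_{s\le k}r_sT_s&\ge-M_R(-\xi)-\tau_k\\
&\ge-M_R(-\xi)+m_k-m_p-\lambda/2\\
&=-c_{1/2}(S)-\lambda/2+O_p(1).
\end{aligned}$$
The last expression is $O_p(\sqrt L)$. By (5), the same lower bound therefore holds for $\min_{s\le k}T_s$. It exceeds $-c_{1/2}(S)-\lambda$ whp, and (2) gives the claim.

It follows that
$$c_{1-\alpha}(\hat S)\ge m_k-O_p(1). \tag{10}$$
For $k\ge1$, use $c_{1-\alpha}(\hat S)\ge c_{1-\alpha}(R)$ whp and Lemma 3(i). For $k=0$, use $c_{1-\alpha}(\hat S)\ge z_{1-\alpha}$.

**Step 2: whp no index outside $R$ causes rejection.** Suppose $k<p$. By (3), the exclusion $k+1\notin R$, and Lemma 3(i),
$$\begin{aligned}
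\max_{s>k}r_sT_s&\le M_S(\xi)-\tau_{k+1}\\
&\le M_S(\xi)-m_p+m_{k+1}-\lambda/2\\
&=m_k-\lambda/2+O_p(1).
\end{aligned}$$
By (5), the same upper bound holds for $\max_{s>k}T_s$. By (10), it is below $c_{1-\alpha}(\hat S)$ whp.

**Step 3: conclusion.** If $k=0$, Step 2 shows that the rejection probability tends to zero. If $k\ge1$, Steps 1 and 2 and the inequalities $\tau_s\ge0$ give
$$P\big(T>c_{1-\alpha}(\hat S)\big)\le P\Big(\max_{s\in R}\frac{\langle v_s,\xi\rangle}{r_s}>c_{1-\alpha}(R)\Big)+o(1)=\alpha+o(1),$$
where the equality is Lemma 3(ii). This proves the first assertion.

If $f$ is constant, then $T=\max_{s\in S}\langle v_s,\xi\rangle/r_s$. By (1) and Lemma 3(ii),
$$P\big(T\le c_{1-\alpha}(\hat S)\big)\le P\big(T\le c_{1-\alpha}(S)\big)\to1-\alpha .$$
Together with the first assertion, this proves the second. ∎
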